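\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\OK}{{\calO_K}}
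\newcommand{\OL}{{\calO_L}}
\newcommand{\tO}{{\widetilde{\calO}}}
\newcommand{\tK}{{\widetilde{K}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\ol}{\overline}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}

\title{Serre's Tensor Construction in Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Amir-Khosravi described the moduli stack of principally polarized abelian schemes with action by the ring of integers of a CM field, in definite signature, as a tensor product of hermitian lattices with CM abelian schemes. He assumed that a principally polarized CM abelian variety of the right type exists. We prove such an isomorphism for every signature and every degree of polarization, at all primes, and with no existence hypothesis. The hermitian lattices are replaced by a stack that is independent of the CM type and is defined over the ring of integers of the reflex field of the unitary group. The isomorphism comes from an equivalence of categories of abelian schemes that holds over arbitrary bases.
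\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a CM field of degree $2g$, with maximal totally real subfield $F$. From an abelian scheme $C$ with $\OK$-action and a finitely generated projective $\OK$-module $M$, Serre's tensor construction produces an abelian scheme $M\otimes C$. Amir-Khosravi showed that a positive-definite hermitian form on $M$ and a polarization of $C$ combine to give a polarization of $M\otimes C$ \cite[Theorem A]{AK}. For a CM type $\Phi$, let $\calM^n_\Phi$ be his stack of principally polarized abelian schemes with $\OK$-action of signature $n\Phi$, and let $\Herm_n(\OK)$ be the groupoid of positive-definite unimodular hermitian lattices of rank $n$. His main result \cite[Theorem B]{AK} is that
\[
\Sigma:\Herm_n(\OK)\otimes\calM^1_\Phi\longrightarrow\calM^n_\Phi
\]
is an isomorphism, provided $\calM^1_\Phi(\CC)\neq\emptyset$. These stacks are integral models of zero-dimensional unitary Shimura varieties. We extend the theorem to all signatures, and so to all dimensions.

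Put $I=\Hom(K,\CC)$. Fix a subset $\Theta\subset I$ disjoint from its conjugate $\ol\Theta$, and a number field $E\subset\CC$ such that $\Gal(\Qbar/E)$ preserves $\Theta$. An \emph{index} is a pair $(n,s)$, with $n\geq0$ and $s:\Theta\to\{0,\dots,n\}$ invariant under $\Gal(\Qbar/E)$. For a CM type $\Phi\supset\Theta$, let $E_\Phi$ be the compositum of $E$ and the reflex field of $\Phi$. Put $\Psi=\Phi\smallsetminus\Theta$, and define a signature $r=r(\Phi,n,s)$ by
\[
(r_\phi,r_{\bar\phi})=(n,0)\ \text{ for }\phi\in\Psi,\qquad
(r_\phi,r_{\bar\phi})=(n-s_\phi,s_\phi)\ \text{ for }\phi\in\Theta.
\]
Every signature arises in this way with $0<s_\phi<n$. The smallest possible $E$ is then the reflex field of the Shimura datum that $(\Theta,s)$ defines on a unitary group. The definite case is $\Theta=\emptyset$, $E=\QQ$.

For a scheme $S$ over $\calO_{E_\Phi}$, let $\calA_\Phi(S)$ be the category of locally polarizable abelian schemes with $\OK$-action that locally have a signature of this form and satisfy the \emph{ideal condition} (Definition \ref{defA}). Its morphisms are all $\OK$-linear homomorphisms.

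\medskip
\textbf{Theorem A.} \textit{There is a stack $\calH$ of $\OK$-linear categories with duality over $\Spec\calO_E$ with the following properties.
\begin{enumerate}
\item Each CM abelian scheme $C/S$, of any type $\Phi\supset\Theta$, determines an equivalence
\[ \calH(S)\isomto\calA_\Phi(S),\qquad M\mapsto M\otimes C. \]
It is functorial in $C$, commutes with base change, and satisfies $(M\otimes C)^\vee=M^\vee\otimes C^\vee$.
\item Let $h\in\Hom(M,M^\vee)_\QQ$, and let $\lambda_0$ be a quasi-polarization of $C$. Whether $M\otimes C$ has index $(n,s)$, and whether $h\otimes\lambda_0$ is a quasi-polarization, do not depend on $(\Phi,C,\lambda_0)$.
\item $\calH(\CC)$ is a category of Hodge structures of weight zero, and $H_1(M\otimes C)=M\otimes_\OK H_1(C)$.
\item If $\Theta=\emptyset$, then $\calH(S)$ is the category of \'etale locally constant sheaves of finitely generated projective $\OK$-modules, and $M\otimes C$ is Serre's construction.
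\end{enumerate}}
\medskip

This is Theorem \ref{thmA} below. We call $h$ \emph{positive} when $h\otimes\lambda_0$ is a quasi-polarization. For a fractional ideal $\frakb$ of $F$, let $\Herm^n_s(\frakb)$ be the stack of pairs $(M,h)$, with $M$ of index $(n,s)$ and $h$ positive and $\frakb$-integral. Let $\calM_r$ be the stack of polarized objects of $\calA_\Phi$ of signature $r$, with polarizations of any degree. Let $\calM^{1,\fraka}_\Phi$ be the stack of CM abelian schemes of type $\Phi$ with an $\fraka$-modular quasi-polarization (see \S\ref{ssdef}). For every $\Phi$ it is non-empty for suitable $\fraka$.

\medskip
\textbf{Theorem B.} \textit{Each $\Herm^n_s(\frakb)$ is a Deligne--Mumford stack over $\calO_E$. For every CM type $\Phi\supset\Theta$, and every $\fraka$ with $\calM^{1,\fraka}_\Phi\neq\emptyset$, the tensor construction gives an isomorphism of $\calO_{E_\Phi}$-stacks
\[ \Sigma:\Herm^n_s(\fraka^{-1})\otimes\calM^{1,\fraka}_\Phi\isomto\calM_r,\qquad r=r(\Phi,n,s). \]
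Principal polarizations correspond to $\fraka^{-1}$-modular forms.}
\medskip

This is Theorem \ref{thmB}. The theorem of \cite{AK} is the principally polarized part of the case $\Theta=\emptyset$, $\fraka=\calO_F$. Removing the existence hypothesis in that case is the easy step. For general $\Theta$ the substance is that a single stack, defined over $\calO_E$, serves for all $\Phi$, as $\Herm_n(\OK)$ does in the definite case. Thus a signature $(n,0)$ at one place can be exchanged for $(0,n)$ by an equivalence of categories of abelian schemes, over any base carrying the two CM abelian schemes. Also, the Kudla--Rapoport moduli problems of signature $(n-1,1)$ and their special cycles descend to $\OK$ (Corollary \ref{plain}). In \S\ref{ssex} we show that neither the ideal condition nor the maximality of the order can be dropped.

Over $\CC$, this tensor construction is the half twist of van Geemen \cite{vG}, in the form given by Moonen \cite{Moonen}; for abelian motives in characteristic zero see \cite{Commelin}. The corresponding product decomposition of generic fibres is in the work of Rapoport, Smithling and Zhang \cite{RSZ}, who use the auxiliary ideal $\fraka$, as does Howard \cite{Howard}. The closest integral results are local. When $\Theta$ has one element, Luo, Mihatsch and Zhang \cite{LMZ}, extending Kudla, Rapoport and Zink \cite{KRZ}, construct equivalences between categories of $p$-divisible groups. Globally, there are flat normal models at parahoric level, with good functorial properties \cite{KPZ,DY}. Qiu and Xu compare a regular model over $\OK$ with a moduli space, under hypotheses on the field and the lattice \cite{Qiu}. The stacks in Theorem B, and the schemes of homomorphisms in Theorem A, are not required to be flat or reduced, and the lattice stabilizers need not be parahoric.

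The proof starts from a special class of \emph{balanced} moduli spaces, which are flat and normal by a theorem of Muthiah, Weekes and Yacobi \cite{MWY}. In \S2 we extend the half twist to these spaces and descend them to $\calO_E$, using canonical lifts for both steps. In \S3 we show that every object is locally a direct factor of a balanced one, and that every homomorphism between balanced objects is generated by homomorphisms that lift to characteristic zero. Theorem B is deduced in \S4.

\tableofcontents

\section{Abelian Schemes with CM Action}

In this section we define the categories $\calA_\Phi$, and collect what we need about homomorphisms, the definite case, and Hodge structures.

Homomorphisms and polarizations are $\OK$-linear, where $a\in\OK$ acts on $A^\vee$ as the dual of $\bar a$. Abelian schemes are assumed to admit a polarization fppf locally. They satisfy fppf descent \cite[I.1.9]{FC}. A quasi-polarization is, locally, a positive rational multiple of a polarization. All our data are of finite presentation, and we reduce to bases of finite type without comment. We write $\Delta=\Theta\cup\ol\Theta$, so that $I=\Psi\sqcup\Delta\sqcup\ol\Psi$.

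\subsection{The ideal condition}
Let $\Xi\subset I$, and let $L\subset\CC$ be a number field such that $\Gal(\Qbar/L)$ preserves $\Xi$. Following \cite{Howard}, let $J_\Xi$ be the kernel of $\OK\otimes\OL\to\CC^\Xi$. It is an $\OL$-direct summand of rank $2g-|\Xi|$, and its formation commutes with enlarging $L$.

\begin{defn}\label{defA}
Let $S$ be a scheme over $\calO_{E_\Phi}$. An abelian scheme $A/S$ with $\OK$-action has \textbf{index} $(n,s)$ if, for $r=r(\Phi,n,s)$,
\begin{equation}\label{det}
\det(a\mid\Lie A)=\prod_{\phi\in I}\phi(a)^{r_\phi}
\end{equation}
as polynomial functions of $a\in\OK\otimes\calO_S$, and if it satisfies the \textbf{ideal condition}
\begin{equation}\label{ideal}
J_{\Psi\cup\Delta}\Lie A=0,\qquad J_{\Psi\cup\Delta}\Lie A^\vee=0.
\end{equation}
The objects of $\calA_\Phi(S)$ are those that have some index locally on $S$.
\end{defn}

The de Rham homology $\DD$ of $A$ is locally free of rank $n$ over $\OK\otimes\calO_S$, by the argument in \cite[\S3.1]{AK}. Its Hodge filtration $\Fil$ has quotient $\Lie A$ and conjugate dual $\Lie A^\vee$. Hence $\calA_\Phi(S)$ is closed under duals and products, and \eqref{ideal} is equivalent to
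\begin{equation}\label{strict}
J_{\Psi\cup\Delta}\DD\subset\Fil\subset J_\Psi\DD.
\end{equation}
This is the form of the Eisenstein condition used in \cite{LMZ}. For $\Theta=\emptyset$ it says $\Fil=J_\Phi\DD$, which is the condition of \cite{AK}.

These ideals have a simple local description. Suppose $L$ contains all conjugates of $K$. Let $\breve R$ be the completed strict henselization of $\OL$ at a prime over $p$, with residue field $\FF$. For a ring homomorphism $\tau:\OK\to\FF$, let $\pi$ be a uniformizer at the prime $\ker\tau$, and let $\Xi_\tau$ be the set of $\phi\in\Xi$ reducing to $\tau$. Then
\begin{equation}\label{local}
\OK\otimes\breve R=\prod_\tau\breve R[T]/(Q_{I,\tau}),\qquad Q_{\Xi,\tau}=\prod_{\phi\in\Xi_\tau}(T-\phi(\pi)),
\end{equation}
and $J_\Xi$ is generated by $(Q_{\Xi,\tau})_\tau$.

\subsection{Homomorphisms}
The following lemma does not require the base to be normal.

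\begin{lemma}\label{extend}
Let $S$ be locally noetherian and flat over $\ZZ$, and let $A,B$ be abelian schemes over $S$. Suppose given, for each prime $\ell$, a map $u_\ell:T_\ell A\to T_\ell B$ over $S[1/\ell]$. The $u_\ell$ are induced by a homomorphism $A\to B$ in either of the following cases:
\begin{enumerate}
\item[(a)] they are induced by a homomorphism over $S_\QQ$;
\item[(b)] $S_\QQ$ is reduced and locally of finite type over $\QQ$, and at each complex point the $u_\ell$ are induced by a morphism of integral Hodge structures.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the homomorphism is unique if it exists. So we may assume that $S$ is noetherian, that $A$ and $B$ are polarized, and that some prime $\ell$ is invertible. The scheme of homomorphisms is then a disjoint union of finite unramified $S$-schemes. Let $Y$ be the schematic closure in it of the given section over $S_\QQ$. Since $Y_\QQ$ is dense, the universal homomorphism over $Y$ induces all the given maps. A homomorphism is determined by its effect on $T_\ell$, so $Y\to S$ is injective on geometric points. Being finite and unramified, it is a closed immersion. It contains $S_\QQ$, so it is an isomorphism by flatness.

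Case (b) reduces to (a) by Grothendieck's theorem \cite{Groth}: over a reduced connected scheme of finite type over $\QQ$, a map of Tate modules that comes from a homomorphism at one point comes from a homomorphism.
\end{proof}

\subsection{The definite case}\label{ssdef}
A \emph{CM abelian scheme of type} $\Phi$ is one of relative dimension $g$ with $J_\Phi\Lie C=0$. The next proposition is the unpolarized form of the theorem of \cite{AK}, and we use the deformation argument of \cite{Howard,AK}.

\begin{prop}\label{definite}
Let $C/S$ be a CM abelian scheme of type $\Phi$, and let $A/S$ have relative dimension $ng$, with $J_\Phi\Lie A=0$. Then $\uHom(C,A)$ is \'etale locally a constant projective $\OK$-module of rank $n$, and $\uHom(C,A)\otimes C\to A$ is an isomorphism.
\end{prop}
\begin{proof}
Comparing ranks gives $\Fil=J_\Phi\DD$. By Grothendieck--Messing theory, such abelian schemes lift uniquely along nilpotent thickenings, together with their homomorphisms and polarizations. In particular the schemes of isomorphisms between them are \'etale.

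Over $\CC$ the claim is clear from uniformization. Over $\ol\FF_p$, lift $C$ and $A$ with polarizations to $\breve R$. After a finite extension $A\simeq\Lambda\otimes C$ on the generic fibre, for some projective $\Lambda$, and this isomorphism specializes. For $S$ of finite type over $\ZZ$, it follows that $A\simeq\Lambda\otimes C$ on an \'etale neighbourhood of each closed point. Since $\uHom(C,C)=\OK$, the claim follows.
\end{proof}

Let $\fraka$ be a fractional ideal of $F$. A quasi-homomorphism $A\to A^\vee$ is \emph{$\fraka$-integral} if it comes from a homomorphism $A\to\fraka\OK\otimes A^\vee$, and \emph{$\fraka$-modular} if that homomorphism is an isomorphism. The following is well known \cite{Howard,RSZ}.

\begin{lemma}\label{modular}
Over a connected base, a quasi-polarization of a CM abelian scheme is $\fraka$-modular for some $\fraka$. The stack $\calM^{1,\fraka}_\Phi$ is \'etale over $\calO_{E_\Phi}$. It is non-empty for some $\fraka$, and surjects onto the base whenever it is non-empty.
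\end{lemma}
\begin{proof}
The module $\Hom(C,C^\vee)$ is invertible, so the quasi-polarization is modular for a fractional ideal of $K$. By lifting we may compute this ideal over $\CC$. For the Riemann form $\Tr(\zeta\bar xy)$ on an ideal $\frakc$, it is $\zeta\frakc\bar\frakc\frakd_K$, where $\frakd_K$ is the different. This comes from $F$, since $\bar\zeta=-\zeta$ and $\frakd_{K/F}$ is generated by the elements $x-\bar x$. \'Etaleness is the lifting property above. The rest holds because complex CM abelian varieties of every type exist, are defined over number fields, and have potentially good reduction.
\end{proof}

\begin{defn}
A \textbf{frame} over an $\calO_E$-scheme $S$ consists of a CM type $\Phi\supset\Theta$, an $\calO_E$-morphism $j:S\to\Spec\calO_{E_\Phi}$, and a CM abelian scheme $C/S$ of type $\Phi$. We denote the frame by $C$, and write $\calA_C(S)$ for the category $\calA_\Phi(S)$ formed using $j$.
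\end{defn}

Two frames with the same $\Phi$ may have different maps $j$. Comparing such frames is what gives descent to $\calO_E$.

\subsection{Hodge structures}\label{sshodge}
For $A\in\calA_C(S)$, put $H_\ell(C,A)=\Hom_\OK(T_\ell C,T_\ell A)$, a lisse sheaf on $S[1/\ell]$. Quasi-polarizations $\lambda_0$ of $C$ and $\lambda$ of $A$ give it a hermitian form $(x,y)\mapsto\lambda_0^{-1}x^\vee\lambda y$, with values in $K\otimes\QQ_\ell$. Over $\CC$ we define $H(C,A)=\Hom_\OK(H_1(C,\ZZ),H_1(A,\ZZ))$ and its form in the same way.

Let $\Hdg$ be the category of polarizable integral Hodge structures $H$ with $\OK$-action such that, for some index $(n,s)$, the module $H$ is projective of rank $n$ and $H_\phi=H\otimes_\phi\CC$ has Hodge types
\[
(0,0)^{n-s_\phi},\ (1,-1)^{s_\phi}\ \text{ for }\phi\in\Theta,\qquad (0,0)^n\ \text{ for }\phi\notin\Delta.
\]
At a complex point inducing another embedding of $E$, we replace $\Theta$ and $s$ by their conjugates. These depend only on that embedding.

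By comparing Hodge types and applying Riemann's theorem, $A\mapsto H(C,A)$ is an equivalence $\calA_C(\CC)\to\Hdg$, with inverse given by $H\otimes_\OK H_1(C,\ZZ)$. The skew-hermitian form of $\lambda$ is the tensor product of the hermitian form $h$ on $H$ with the skew-hermitian form of $\lambda_0$. Riemann's relations for $\lambda$ say that the Hodge decomposition of each $H_\phi$ is $h$-orthogonal, with $h$ positive-definite on the part of type $(0,0)$ and negative-definite on the rest. This condition does not involve $(C,\lambda_0)$.

Let $H$ be built by tensor operations from the homology of complex abelian varieties, and let $\sigma\in\Aut(\CC)$. The conjugate varieties give a Hodge structure ${}^\sigma H$, with isomorphisms $\sigma:H\otimes\QQ_\ell\to{}^\sigma H\otimes\QQ_\ell$.

\begin{thm}[Deligne {\cite[2.11]{Deligne}}]\label{absolute}
If $f:H\to H'$ is a morphism between such Hodge structures, then the maps $\sigma f\sigma^{-1}$, for all $\ell$, are induced by one morphism of Hodge structures ${}^\sigma H\to{}^\sigma H'$.
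\end{thm}

We need a standard consequence, in which $\sigma$ need not fix the CM types of the abelian varieties.

\begin{lemma}\label{recip}
Let $C,B$ be abelian varieties over $\Qbar$ with $\OK$-action and of CM type, and put $H=H(C,B)_\QQ$. Let $k$ be the field of definition of the Hodge cocharacter $\mu$ of $H$. Let $\sigma\in\Gal(\Qbar/k)$ lie in an inertia group at a place $v\mid p$. Then there are a Hodge isomorphism $f:H\to{}^\sigma H$ and a unit $u$ of $k_v$ such that $f^{-1}\sigma$ is the identity on $H\otimes\QQ_\ell$ for $\ell\ne p$, and is $\Nm_{k_v/\QQ_p}\mu(u)$ on $H\otimes\QQ_p$.
\end{lemma}
\begin{proof}
If $\mu$ is trivial, apply Theorem \ref{absolute} to a basis of $H$. Otherwise $k$ is a CM field, and $H$ is a representation of the Serre torus of $k$. The characters of that torus are generated by the CM types of $k$. So $H$ is a direct summand of a sum of tensor spaces of $H_1(A,\QQ)$, for a CM abelian variety $A$ whose Hodge cocharacter is defined over $k$. For $H_1(A,\QQ)$ the assertion is the main theorem of complex multiplication \cite[18.6]{Shimura}, because $\sigma$ is the Artin symbol of a unit at $v$. It passes to tensor spaces, and then to $H$ by Theorem \ref{absolute}.
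\end{proof}

\section{Balanced Moduli Spaces}

In this section we fix a prime $p$ and treat one family of moduli spaces. We assume $\Theta$ is not a CM type, so that $\Psi\neq\emptyset$ for all $\Phi$.

Choose a finite Galois extension $L/E$, containing all conjugates of $K$, such that a polarized CM abelian scheme of each type exists over $\OL$. Put
\[ \Gamma=\Gal(L/E),\qquad R_0=\calO_E\otimes\ZZ_{(p)},\qquad R=\OL\otimes\ZZ_{(p)}. \]
In this section $C$ and $C'$ are frames over $R$, with $j$ given by the inclusion, and equipped with prime-to-$p$ quasi-polarizations. By Lemma \ref{modular}, any quasi-polarization can be made prime to $p$ by a totally positive scalar. For $\gamma\in\Gamma$, the conjugate ${}^\gamma C$ is another such frame, of type $\gamma\Phi$.

Choose an imaginary quadratic field $K_0$, of discriminant prime to that of $K$, in which $p=\frakq\bar\frakq$ splits. Put $\tK=K\otimes K_0$. Its ring of integers is $\tO=\OK\otimes\calO_{K_0}$.

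\subsection{The moduli space $X_C$}
\begin{defn}
An abelian scheme $B$ over an $R$-scheme, with $\tO$-action and an $\tO$-linear prime-to-$p$ quasi-polarization, is \textbf{balanced} of size $m$ if it satisfies \eqref{ideal}, and the determinant condition for $\tO$ with multiplicities $2m$, $m$, $0$ at the embeddings of $\tK$ lying over $\Psi$, $\Delta$, $\ol\Psi$ respectively.
\end{defn}

Such a $B$ is an object of $\calA_\Phi$ of index $(4m,2m)$. For $N\ge3$ prime to $p$, let $X_C=X_{C,m,N}$ classify balanced $B$ of size $m$ with a level structure
\[ (\OK/N)^{4m}\isomto\uHom_\OK(C[N],B[N]). \]
As usual for PEL problems, $X_C$ is a disjoint union of quasi-projective $R$-schemes, with smooth generic fibre. The Hodge bundle $\omega=\det(\Lie B)^{-1}$ is ample on each of them \cite{MB}, \cite[V.2.3]{FC}.

\begin{prop}\label{geometry}
The connected components of $X_C$ are projective and flat over $R$, with geometrically normal fibres.
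\end{prop}
\begin{proof}
For properness, let $B$ be a point over a discretely valued field, with semistable reduction. Suppose the toric part of the reduction is non-zero. Its cocharacter group is then a non-zero projective $\OK$-module, so its Lie algebra is a faithful module over $\OK\otimes\kappa$, where $\kappa$ is the residue field. But $J_{\Psi\cup\Delta}$ kills the Lie algebra of the N\'eron model, and is a direct summand of $\OK\otimes R$ of rank $|\Psi|>0$. This is a contradiction, so $B$ has good reduction.

For the local structure we work over $\breve R$. The two summands of $\DD=\DD_\frakq\oplus\DD_{\bar\frakq}$ are isotropic and dual to each other, so $\Fil$ is determined by $\Fil_\frakq$. By Grothendieck--Messing theory, the scheme of trivializations of $\DD_\frakq$, which is smooth and surjective over $X_C$, is smooth over the scheme of submodules $\Fil_\frakq$ satisfying \eqref{strict} and the determinant condition. Only square-zero thickenings are used here, so $p=2$ is allowed.

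Pass from $\Fil_\frakq$ to $J_\Psi\DD_\frakq/\Fil_\frakq$ and use \eqref{local}. The last scheme becomes a product over $\tau$ of projective schemes $P_\tau$. With $Q=Q_{\Delta,\tau}$ and $e=\deg Q$, the scheme $P_\tau$ classifies quotients of $(\calO_S[T]/Q)^{2m}$ that are locally free of rank $me$ over $\calO_S$, and on which $T$ has characteristic polynomial $Q^m$. We may assume $e>0$, and we argue as in \cite{PR}.

The generic fibre of $P_\tau$ is a product of $e$ Grassmannians, of total dimension $em^2$. On the special fibre, the bases of the quotient form a $\mathrm{GL}_{me}$-torsor, which is an open subscheme of $\mathcal N\times\mathbb A^{2em^2}$. Here
\[ \mathcal N=\{x\in\mathrm{Mat}_{me}: x^e=0,\ \det(T-x)=T^{me}\}. \]
The main theorem of \cite{MWY} says that the scheme $\mathcal N$ is reduced, in every characteristic. It is therefore the closure of the nilpotent orbit with $m$ blocks of size $e$. This has dimension $(me)^2-em^2$, and is normal by \cite{Donkin}. So the special fibre of $P_\tau$ is integral and normal, of dimension $em^2$. It must then equal the special fibre of the closure of the generic fibre. By Nakayama's lemma that closure is all of $P_\tau$, so $P_\tau$ is flat.
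\end{proof}

\begin{prop}\label{generic}
There is a unique isomorphism $t=t_{C,C'}:X_{C}\otimes L\to X_{C'}\otimes L$ together with $\tO$-linear isometries
\[ \theta_\ell:H_\ell(C,B)\isomto t^*H_\ell(C',B') \]
that preserve the level structures and, at every complex point, come from an isomorphism of integral Hodge structures. Here $B$ and $B'$ are the universal objects.
\end{prop}
\begin{proof}
Uniqueness follows from \S\ref{sshodge}, since points have no automorphisms. Use the inclusion $L\subset\CC$. The variation $H(C,B)\otimes_\OK H_1(C',\ZZ)$ on $X_C(\CC)$ is polarized and of type $\{(-1,0),(0,-1)\}$. So it is the homology of an abelian scheme \cite[4.4.3]{HodgeII}, which is balanced. This defines $(t,\theta)$ over $\CC$, and exchanging $C$ and $C'$ gives the inverse. By Theorem \ref{absolute}, the conjugate of $(t,\theta)$ by any $\sigma\in\Aut(\CC)$ is the pair attached to ${}^\sigma C$ and ${}^\sigma C'$. Hence $(t,\theta)$ descends to $L$, and has the required property over every embedding of $L$.
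\end{proof}

By uniqueness, these isomorphisms are transitive, and compatible with conjugation by $\Gamma$ and with changes of level structure.

\subsection{Canonical points}
Fix a prime of $R$ over $p$. Let $\breve R_0\subset\breve R$ be the completed strict henselizations, $\FF$ their residue field, and $\breve L$ the fraction field of $\breve R$. Identify an algebraic closure of $\breve L$ with $\CC$, compatibly with $L\subset\CC$. Let $Y$ be a connected component of $X_C\otimes\breve R$. By Proposition \ref{geometry}, $Y$ is normal, $Y_\FF$ is connected and normal, hence integral, and the generic fibre is geometrically connected.

For $\Xi\subset I$ there is a unique CM type $\Xi^\sharp$ of $\tK$ whose members inducing $\frakq$ are the extensions of the members of $\Xi$ that induce $\frakq$. By Lemma \ref{modular} for $\tK$, there is a CM abelian scheme of this type over $\breve R$. Let $G_\Xi$ be the $\frakq$-part of its $p$-divisible group.

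The absolute Galois group of $\breve L$ acts on $T_pG_\Xi$ by a crystalline character $\chi_\Xi$ with values in $(\OK\otimes\ZZ_p)^\times$. Its Hodge--Tate weight is $1$ on $\Xi$ and $0$ elsewhere. As $\FF$ is algebraically closed, a crystalline character is determined by its weights. So $\chi_{\Xi\sqcup\Xi'}=\chi_\Xi\chi_{\Xi'}$, and $T_pC$ has character $\chi_\Phi$. Put
\[ G=G_\Psi^m\times G_{\Psi\cup\Delta}^m. \]
Call a point of $Y(\breve R)$ \emph{canonical} if $B[\frakq^\infty]\simeq G$, and a point of $Y(\FF)$ \emph{ordinary} if $B[\frakq^\infty]\simeq G_\FF$. These are the analogues here of the canonical lifts and $\mu$-ordinary points of \cite{MoonenST}.

\begin{lemma}\label{canonical}
\begin{enumerate}
\item[(a)] Reduction is a bijection from canonical points to ordinary points. Canonical points are of CM type.
\item[(b)] The ordinary points are the closed points of a dense open subset of $Y_\FF$.
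\item[(c)] The map $t_{C,C'}$ takes canonical points to canonical points.
\item[(d)] If $y$ is canonical and $\gamma\in\Gamma$ lies in the inertia group, then $t_{C,{}^\gamma C}(y)={}^\gamma y$.
\end{enumerate}
\end{lemma}
In (c) and (d) we use $Y(\breve R)=Y(\breve L)$.

\begin{proof}
(a) Let $w\mid p$ be a prime of $K$. If no member of $\Delta$ induces $w$, the $w$-parts of $G_\Psi$ and $G_{\Psi\cup\Delta}$ have the same character, so they are isomorphic. Otherwise their reductions are isoclinic of different slopes. Each of these reductions has endomorphism ring $\calO_{K,w}$, so in both cases every $\OK$-linear endomorphism of $G_\FF$ lifts to $G$. The polarization identifies $B[\bar\frakq^\infty]$ with the dual of $B[\frakq^\infty]$. By the Serre--Tate theorem an ordinary point therefore has exactly one canonical lift, and all its $\tO$-linear endomorphisms lift.

By Tate's theorem over finite fields, $\End(B_\FF)_\QQ$ contains a commutative semisimple algebra $P\supset\tK$ of dimension $2\dim B$. This algebra acts on the canonical lift.

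(b) Let $D$ be the covariant Dieudonn\'e module of the $w$-part of $B[\frakq^\infty]$, at a point of $Y(\FF)$. It is free of rank $2m$ over $\calO_{K,w}\otimes W(\FF)$, a product of discrete valuation rings indexed by the $\tau$ with kernel $w$. Let $\varpi_\Xi$ be the element of this ring with components $\pi^{|\Xi_\tau|}$. By \eqref{strict}, the operator $U=\varpi_\Psi^{-1}V$ satisfies
\[ \varpi_\Delta D\subset UD\subset D. \]
By the determinant condition, the $\tau$-part of $D/UD$ has length $m|\Delta_\tau|$.

Write $D=D_1\oplus D_2$, with $U$ bijective on $D_1$ and topologically nilpotent on $D_2$. Suppose $D_1$ has rank at least $m$. If $\varpi_\Delta$ is a unit, then $D_2=0$. Otherwise, counting lengths shows that $D_2$ has rank $m$ and $UD_2=\varpi_\Delta D_2$. A bijective inverse-Frobenius-linear operator has a basis of fixed vectors. So in both cases $D$ has a basis on which $V$ acts $m$ times by $\varpi_\Psi$ and $m$ times by $\varpi_{\Psi\cup\Delta}$. The same reasoning in rank one shows that this is the Dieudonn\'e module of the $w$-part of $G_\FF$.

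Thus all slopes of $D$ are at least $\alpha_w=\sum_\tau|\Psi_\tau|/[K_w:\QQ_p]$, and the point is ordinary exactly when, for each $w$, the slope $\alpha_w$ has multiplicity at least $m[K_w:\QQ_p]$. This is an open condition, by semicontinuity of Newton polygons.

It remains to find one ordinary point on $Y$. Take a complex point of $Y$, with homology lattice $\Lambda$ and skew-hermitian $\tK$-space $\Lambda_\QQ$. The balanced signature is $m\Psi^\sharp+m(\Psi\cup\Delta)^\sharp$. So $\Lambda_\RR$ is an orthogonal sum of two free modules of rank $m$, definite at each place, with signatures $m\Psi^\sharp$ and $m(\Psi\cup\Delta)^\sharp$. The lattice $\Lambda\otimes\ZZ_p=\Lambda_\frakq\oplus\Lambda_{\bar\frakq}$ is also an orthogonal sum of two free modules of rank $m$: split $\Lambda_\frakq$ and dualize.

By weak approximation in the Grassmannian, there is an orthogonal decomposition of $\Lambda_\QQ$ that has these signatures and also splits $\Lambda\otimes\ZZ_p$. It determines a point of the connected domain of complex structures polarized by the form, hence a point of $Y(\CC)$. That point is prime-to-$p$ isogenous to a product of $m$-th powers of CM abelian varieties of types $\Psi^\sharp$ and $(\Psi\cup\Delta)^\sharp$. Its reduction is ordinary.

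(c) By Tate's full faithfulness theorem for $p$-divisible groups, a point of $Y(\breve R)$ is canonical exactly when the $\frakq$-part of the Galois lattice $H_p(C,B)$ is isomorphic to $(\chi_\Theta^{-1})^{\oplus m}\oplus\chi_{\ol\Theta}^{\oplus m}$. This condition does not involve $\Psi$, and is preserved by $\theta_p$.

(d) By (a), the point $y$ is defined over $\Qbar$. Extend $\gamma$ to an automorphism $\sigma$ of the algebraic closure of $\breve L$ over $\breve R_0$. Put $H=H(C,B)$.

Decompose $B[p^\infty]$ according to the primes $v$ of $\tK$, and then into the one or two factors of distinct slopes found in (a). This gives $H\otimes\ZZ_p=\bigoplus H_{v,i}$. Each factor is a power of the $w$-part of some $G_\Xi$, with $\Xi=\Psi$ or $\Psi\cup\Delta$; this also holds above $\bar\frakq$, since duality exchanges the two types. Each factor is stable under $P$, up to isogeny. So an embedding of $P$ that occurs in this factor and extends $\phi\in I$ belongs to the CM type of $B$ exactly when $\phi\in\Xi$. Hence the Hodge cocharacter $\mu$ acts on the $\phi$-eigenspace of $H_{v,i}$ by the single weight
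\[ 1_\Xi(\phi)-1_\Phi(\phi),\qquad\text{which is }-1_\Theta(\phi)\ \text{ or }\ 1_{\ol\Theta}(\phi). \]
Thus $\mu$ is a cocharacter of the $\QQ_p$-torus $\prod_{v,i}\tK_v^\times$. It is fixed by $\sigma$, because $\sigma\Theta=\Theta$.

Lemma \ref{recip} now gives a Hodge isomorphism $f:H_\QQ\to{}^\sigma H_\QQ$. Away from $p$ it equals $\sigma$, so it preserves the $\tO$-action, the hermitian form, the lattice away from $p$, and the level structure. At $p$ it differs from $\sigma$ by a unit scalar on each $H_{v,i}$, so it preserves the lattice there too. This says that $t_{C,{}^\gamma C}(y)={}^\gamma y$.
\end{proof}

\subsection{Extension and descent}
\begin{thm}\label{descent}
The maps $t_{C,C'}$ extend to isomorphisms over $R$. There is an $R_0$-scheme $X=X_{m,N}$ with isomorphisms $X\otimes_{R_0}R\simeq X_C$ for all $C$, compatible with the $t_{C,C'}$, with conjugation by $\Gamma$, and with changes of level structure.
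\end{thm}
\begin{proof}
For the first claim we follow the method of Matsusaka and Mumford \cite{MM}. The closure of the graph commutes with flat base change, so we may work over $\breve R$. Let $Y$ and $Y'$ be components whose generic fibres correspond under $t$.

Since $Y$ is normal and $Y'$ is proper, $t$ extends to an open set meeting $Y_\FF$. By Lemma \ref{canonical}(a),(c), the extension is injective on the ordinary points of that open set. By (b), and since $\dim Y_\FF=\dim Y'_\FF$, it takes the generic point of $Y_\FF$ to that of $Y'_\FF$. So the two special fibres define the same discrete valuation ring $\calO$ of the common function field.

Next we compare the Hodge bundles over $\CC$, by decomposing the Lie algebras under $K$. For $\phi\in\Delta$, the $\phi$-parts of $\Lie B$ and $t^*\Lie B'$ are isomorphic by construction. For $\phi\notin\Delta$, each is zero or the flat bundle attached to the whole $\phi$-part of homology. The determinant of this flat bundle has finite order: its monodromy consists of units $u\in\OK$ with $u\bar u=1$, which are roots of unity. Hence $\omega^a\simeq t^*\omega'^a$ for some $a>0$. By properness this holds algebraically, and over $\breve L$.

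Scale this isomorphism by an element of $\breve L^\times$ so that it is an isomorphism at $\calO$. By normality, a section on the generic fibre extends to $Y$, or to $Y'$, exactly when it is regular at $\calO$. Therefore
\[ \bigoplus_{k\ge0}H^0(Y,\omega^{ak})\simeq\bigoplus_{k\geq0}H^0(Y',\omega'^{ak}). \]
Both bundles are ample, so taking $\operatorname{Proj}$ gives $Y\simeq Y'$.

The maps $t_{C,{}^\gamma C}:X_C\to{}^\gamma X_C$ now define a semilinear action of $\Gamma$ on $X_C$. Put $X=X_C/\Gamma$. This is a disjoint union of normal projective flat $R_0$-schemes, independent of $C$. The natural map
\[ \nu:X_C\to X\otimes_{R_0}R \]
is finite, and is an isomorphism on generic fibres. We show that its target is normal.

We have $X\otimes\breve R_0=(X_C\otimes\breve R)/\Gamma_0$, where $\Gamma_0$ is the inertia group. By Lemma \ref{canonical}(d), each canonical point gives a section of $X\otimes\breve R_0$ over $\breve R_0$. These sections meet the special fibre in a dense set. The regular locus of $X\otimes\breve R_0$ is open and contains the generic points of the special fibre. A regular scheme of finite type over a discrete valuation ring is smooth along every section \cite[3.1, Proposition 2]{BLR}. Hence $X$ is smooth over $R_0$ at the generic points of its special fibres.

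It follows that $X\otimes_{R_0}R$ is regular in codimension one. It satisfies $S_2$, being finite flat over a normal scheme. So it is normal, and $\nu$ is an isomorphism. The compatibilities hold because they hold on generic fibres.
\end{proof}

Put $Z_L=\Spec(\OL\otimes_{\calO_E}\OL)$, and write $Z_{L,(p)}=\Spec(R\otimes_{R_0}R)$. Pull back $C$ along the first projection and $C'$ along the second. Pulling back the universal objects of $X_C$ and $X_{C'}$ in the same way gives abelian schemes $B$ and $B'$ over $X\times_{R_0} Z_{L,(p)}$.

\begin{cor}\label{pair}
Over $X\times_{R_0}Z_{L,(p)}$, with $\ell$ inverted, there are $\tO$-linear isometries $\theta_\ell:H_\ell(C,B)\to H_\ell(C',B')$ that come from a Hodge isomorphism at each complex point.
\end{cor}
\begin{proof}
On the factor of $L\otimes_EL$ indexed by $\gamma\in\Gamma$, take the isometries belonging to $t_{C,{}^\gamma C'}$. We must extend them for $\ell\ne p$. The torsor $X_{m,N\ell^k}\to X_{m,N}$ pulls back both to the torsor of refinements of the level structure of $B$, and to that of $B'$. This identifies the two sheaves modulo $\ell^k$, compatibly in $k$, and extends $\theta_\ell$. Linearity and compatibility with the forms can be checked on the dense generic fibre.
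\end{proof}

\section{Serre's Construction in Arbitrary Signature}

In this section we pass from balanced objects to arbitrary ones, and construct $\calH$. Until \S\ref{ssH} we keep the notation and the assumption of \S2.

\subsection{The objects}
The next lemma plays the role that Zarhin's trick plays for principal polarizations.

\begin{lemma}\label{factor}
Let $S$ be a connected noetherian $R$-scheme, and let $A\in\calA_\Phi(S)$ be polarizable, of index $(n,s)$. There are $D\in\calA_\Phi(R)$ of index $(n,n-s)$, a balanced $B/S$ of size $n$, and $\tO$-linear homomorphisms
\[ \tO\otimes_\OK(A\times D)\rightleftarrows B \]
whose two composites are multiplication by an element $\epsilon\in\calO_{K_0}$ with $\epsilon\equiv1\bmod\frakq$ and $\epsilon\equiv0\bmod\bar\frakq$. In particular $A$ is a direct factor of $B$ up to prime-to-$p$ isogeny.
\end{lemma}
\begin{proof}
Choose $n$ CM types containing $\Psi$, such that each $\phi\in\Theta$ lies in exactly $s_\phi$ of them. Let $D$ be a product of CM abelian schemes of these types. Then $A_1=A\times D$ has index $(2n,n)$.

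The hermitian form $\Tr_{\tK/K}(\bar xy)$ and a polarization of $A_1$ give an $\tO$-linear polarization $\lambda$ of $\tO\otimes A_1$. Let $B$ be the quotient by the $\bar\frakq$-primary part of $\ker\lambda$. Choosing $\epsilon$ to kill this finite flat group gives the two maps. The quasi-polarization induced on $B$ is an isomorphism on $B[\bar\frakq^\infty]$ by construction, and on $B[\frakq^\infty]$ by symmetry. So it is prime to $p$.

The conditions on $\Lie B$ can be checked over artinian local rings. If $p$ is invertible, then $\Lie B=\tO\otimes\Lie A_1$. If $p$ is nilpotent, the $\frakq$- and $\bar\frakq$-parts of $\Lie B$ are $\Lie A_1$ and $\Lie A_1^\vee$. In both cases $B$ is balanced.

Finally, the composite $A_1\to\tO\otimes A_1\to B\to\tO\otimes A_1\to A_1$, in which the last map is the trace, is $\epsilon+\bar\epsilon$. This is an integer prime to $p$.
\end{proof}

\subsection{The morphisms}
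Let $S$ be a scheme over $Z_{L,(p)}$. Consider triples $(A,A',\theta)$, where $A$ and $A'$ are abelian schemes with $\OK$-action, and $\theta$ is a family of isomorphisms $H_\ell(C,A)\to H_\ell(C',A')$ over $S[1/\ell]$. A triple is \emph{standard} if it is a pullback of the one in Corollary \ref{pair}, for some $m$ and $N$. Every balanced $B$ is \'etale locally the first member of a standard triple.

Given two triples, we say that $f\in\Hom(A_1,A_2)\otimes\ZZ_{(p)}$ \emph{transports} if some $f'\in\Hom(A_1',A_2')\otimes\ZZ_{(p)}$ corresponds to it under all the $\theta_\ell$. Such an $f'$ is unique. It is a homomorphism if $f$ is, since integrality at $\ell\ne p$ can be read on Tate modules. Maps that transport are closed under composition and $\OK\otimes\ZZ_{(p)}$-linear combinations.

\begin{prop}\label{transport}
For standard triples $(B_i,B_i',\theta_i)$, $i=1,2$, every $\OK$-linear $f:B_1\to B_2$ transports.
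\end{prop}
\begin{proof}
The claim is \'etale local on $S$, and we may take $S$ connected. Give $B_1\times B_2$ a level structure, so that it is part of a standard triple. Do the same for $B_2^c$, which denotes $B_2$ with the action of $K_0$ conjugated.

By Lemma \ref{extend}(b), a map transports if it is pulled back, along with its two standard triples, from a flat $\ZZ_{(p)}$-scheme locally of finite type with smooth generic fibre. This applies to the following maps:
\begin{enumerate}
\item[(i)] the action of $\tO$, and the identity maps between $B_2$ and $B_2^c$;
\item[(ii)] the inclusions and projections between $B_i$ and $B_1\times B_2$;
\item[(iii)] $\tO$-linear prime-to-$p$ quasi-isogenies that preserve the quasi-polarizations.
\end{enumerate}
Indeed, the universal base in (i) and (iii) is \'etale over a scheme $X\times Z_{L,(p)}$. In (iii) this is because a deformation of the source determines a unique deformation of the target and of the quasi-isogeny. In (ii) the universal base is \'etale over a scheme $X_1\times X_2\times Z_{L,(p)}$. Note that (iii) includes self-quasi-isogenies, since source and target are deformed separately.

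Choose $\epsilon\in\calO_{K_0}$ with $\epsilon\equiv1\bmod\frakq$ and $\epsilon\equiv0\bmod\bar\frakq$. Then $\epsilon\pm\bar\epsilon$ are units at $p$, and $p\mid\epsilon\bar\epsilon$. In the identity
\[ (\epsilon-\bar\epsilon)f=(\epsilon f-f\bar\epsilon)+(f\bar\epsilon-\bar\epsilon f), \]
the first term is an $\tO$-linear map to $B_2$, and the second is an $\tO$-linear map to $B_2^c$. By (i) we may therefore assume $f$ is $\tO$-linear.

View $f$ as an element of square zero in the finite $\ZZ_{(p)}$-algebra $\calE=\End_\tO(B_1\times B_2)\otimes\ZZ_{(p)}$, with Rosati involution $\dagger$. Put $y=\epsilon f+\bar\epsilon f^\dagger$. Then $y^\dagger=y$ and $y^2\in p\calE$. So the Cayley transform
\[ u=(1+\bar\epsilon y)(1+\epsilon y)^{-1} \]
is a unit of $\calE$ with $u^\dagger u=1$. It transports, by (iii). We have
\[ \epsilon u-\bar\epsilon=(\epsilon-\bar\epsilon)(1+\epsilon y)^{-1},\qquad y=(1-u)(\epsilon u-\bar\epsilon)^{-1}. \]
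The inverse of a unit of $\calE$ is a polynomial in that unit over $\ZZ_{(p)}$. Hence $y$ transports, and by (ii) so does its component $\epsilon f$. Exchanging $\epsilon$ and $\bar\epsilon$ shows that $\bar\epsilon f$ transports. Since $\epsilon+\bar\epsilon$ is a unit at $p$, so does $f$.
\end{proof}

\subsection{Change of frame}
\begin{defn}
Let $C,C'$ be frames over a scheme $Z$. A \textbf{twisting} from $C$ to $C'$ consists of $\OK$-linear functors $t:\calA_C(S)\to\calA_{C'}(S)$ for all $Z$-schemes $S$, and natural isomorphisms
\[ \theta_\ell:H_\ell(C,A)\isomto H_\ell(C',tA)\quad\text{over }S[1/\ell], \]
all compatible with base change. We require that $t$ take objects of index $(n,s)$ to objects of index $(n,s)$, and that for $S=\Spec\CC$ the $\theta_\ell$ come from an isomorphism of integral Hodge structures.
\end{defn}

Call $Z$ \emph{arithmetic} if it is flat and locally quasi-finite over $\calO_E$, with reduced generic fibre.

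\begin{thm}\label{twist}
Between any two frames over an arithmetic scheme there is a twisting. It is unique up to a unique isomorphism compatible with the $\theta_\ell$.
\end{thm}
\begin{proof}
\emph{Uniqueness.} Given twistings $t_1,t_2$, we must show that the resulting isomorphisms $T_\ell(t_1A)\to T_\ell(t_2A)$ are induced by a homomorphism. This is fppf local on $Z$ and $S$. By Proposition \ref{definite}, after an arithmetic cover of $Z$ the frame $C$ is pulled back from $\OL$.

First suppose $S$ lies over $Z_{(p)}=Z\otimes\ZZ_{(p)}$. For the universal balanced object over $X_C\times_RZ_{(p)}$, the claim follows from Proposition \ref{geometry} and Lemma \ref{extend}(b). It follows for all balanced objects by base change, and for all objects by Lemma \ref{factor}. This argument also proves uniqueness for twistings defined only over $Z_\QQ$.

Now let $S$ be of finite type over $\ZZ$, and choose $d$ with $S[1/d]$ flat. The homomorphism over $S_\QQ$ extends to $S[1/d]$ by Lemma \ref{extend}(a). It glues with the homomorphisms over $S_{(p)}$, for $p\mid d$.

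\emph{Existence at $p$.} By uniqueness, existence is local for arithmetic fppf covers of $Z$. So we may assume both frames come from $\OL$, and then that $Z=Z_L$. Let $S$ be of finite type over $Z_{(p)}$, and let $A\in\calA_C(S)$ have index $(n,s)$.

Locally in the fppf topology, Lemma \ref{factor} gives a standard triple $(B,B',\theta)$ and an idempotent $e\in\End(B)\otimes\ZZ_{(p)}$ whose image is $A$, up to prime-to-$p$ isogeny. By Proposition \ref{transport}, $e$ transports to an idempotent $e'$. After a prime-to-$p$ isogeny $e'$ is an endomorphism, so its image is an abelian scheme. In the prime-to-$p$ isogeny class of this image, let $A'$ be the member with $H_\ell(C',A')=\theta_\ell H_\ell(C,A)$ for all $\ell\neq p$. The same equality holds for $\ell=p$ on $S_\QQ$. So we have a triple $(A,A',\theta)$.

By Proposition \ref{transport}, every homomorphism transports between triples obtained in this way. Applied to identity maps, this shows that $(A',\theta)$ is independent of all choices, up to unique isomorphism. So the local constructions glue, and give a functor $A\mapsto A'$ compatible with base change. The Hodge condition on $\theta$, and the ideal condition on $A'$, are inherited from $(B,B',\theta)$.

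We must check \eqref{det} for $A'$, and may do so over artinian local rings. In characteristic zero it is a condition on the ranks of eigenspaces, and follows from the Hodge condition. It therefore also holds over flat bases. In particular, for $D$ as in Lemma \ref{factor}, the object $D'$ over $Z_{(p)}$ has index $(n,n-s)$.

Now let $p$ be nilpotent. The two maps of Lemma \ref{factor} transport to $\tO$-linear maps between $\tO\otimes(A'\times D')$ and $B'$, with composites $\epsilon$. They identify $\Lie(A'\times D')$ with the $\frakq$-part of $\Lie B'$. So $A'\times D'$ has index $(2n,n)$. The determinant polynomial of $D'$ is monic in the coordinate of $1\in\OK$, so we may cancel it. Thus $A'$ has index $(n,s)$, and we have a twisting over $Z_{(p)}$.

\emph{Gluing.} The twistings for different $p$ agree over $Z_\QQ$, by uniqueness. Let $S$ be of finite type over $Z$, and $A\in\calA_C(S)$. We have compatible objects $A'_{(p)}$ over the $S_{(p)}$, with common generic fibre $A'_\QQ$. Choose $d$ such that $A'_\QQ$ extends to an object $A''$ of the same index over $S[1/d]$, such that $S[1/d]$ is flat, and such that $S_{\mathrm{red}}[1/d]$ is flat with reduced fibres over $\ZZ$.

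On a flat $\ZZ$-scheme with reduced fibres, idempotent functions on the generic fibre extend. Indeed, if $x/p^k$ is idempotent with $k>0$, then $x^2\equiv0\bmod p$, so $p\mid x$. Hence every connected \'etale scheme over $S[1/d]$ has connected generic fibre. It follows that the isomorphisms $\theta_\ell$ for $A'_\QQ$ extend to $A''$ over $S[1/d\ell]$. By Lemma \ref{extend}(a), $(A'',\theta)$ agrees with $(A'_{(p)},\theta)$ for $p\nmid d$.

Spread out the finitely many $A'_{(p)}$ with $p\mid d$, and glue them to $A''$. This gives an object $tA$, with isomorphisms $\theta_\ell$, that restricts to $A'_{(p)}$ for every $p$. Homomorphisms glue as in the proof of uniqueness. So $t$ is a functor compatible with base change.
\end{proof}

\subsection{The stack $\calH$}\label{ssH}
By Proposition \ref{definite} and Lemma \ref{modular}, frames form a stack $\calC$ that is \'etale and surjective over $\coprod_\Phi\Spec\calO_{E_\Phi}$. So $\calC$ and its powers over $\calO_E$ have \'etale covers by arithmetic schemes. By descent and pullback, Theorem \ref{twist} gives a twisting
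\[ t_{C,C'}:\calA_C(S)\to\calA_{C'}(S) \]
for any two frames over \emph{any} $\calO_E$-scheme $S$. Uniqueness, applied over these covers, gives canonical isomorphisms
\begin{equation}\label{rules}
t_{C,C}=\mathrm{id},\qquad t_{C',C''}\,t_{C,C'}=t_{C,C''},\qquad (t_{C,C'}A)^\vee=t_{C^\vee,C'^\vee}(A^\vee).
\end{equation}
For the last one, note that $H_\ell(C^\vee,A^\vee)$ is the conjugate dual of $H_\ell(C,A)$. If $C$ and $C'$ have the same $\Phi$ and $j$, uniqueness also gives
\begin{equation}\label{same}
t_{C,C'}A=\uHom(C,C')\otimes_\OK A.
\end{equation}
These isomorphisms are determined by their effect on Tate modules, so they satisfy all coherence conditions. In particular each $t_{C,C'}$ is an equivalence.

We now drop the assumption on $\Theta$. If $\Theta$ is a CM type, all frames over $S$ have the same $\Phi$ and $j$. We then take \eqref{same} as the definition, and \eqref{rules} is immediate.

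\begin{defn}
An object $M$ of $\calH(S)$ assigns to each frame $C$ over an $S$-scheme $T$ an object $M\otimes C\in\calA_C(T)$, together with transitive isomorphisms $t_{C,C'}(M\otimes C)\simeq M\otimes C'$, all compatible with base change. Morphisms are compatible families of homomorphisms. The dual is defined by $M^\vee\otimes C=(M\otimes C^\vee)^\vee$.
\end{defn}

The sheaves $H_\ell(C,M\otimes C)$ descend to a lisse sheaf $H_\ell(M)$ on $S[1/\ell]$, and $T_\ell(M\otimes C)=H_\ell(M)\otimes_{\OK\otimes\ZZ_\ell}T_\ell C$.

\begin{thm}\label{thmA}
$\calH$ is an fppf stack over $\calO_E$, and has properties \textup{(1)--(4)} of Theorem A.
\end{thm}
\begin{proof}
It is a stack because each $\calA_C$ is. For a frame $C$ over $S$, the functor $A\mapsto(t_{C,C'}A)_{C'}$ is inverse to $M\mapsto M\otimes C$. Functoriality in $C$ follows from \eqref{same}. This proves (1). Property (3) follows from \S\ref{sshodge} and the Hodge condition on twistings, which give $\calH(\CC)\simeq\Hdg$.

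Over an arithmetic scheme, Lemma \ref{extend}(b) gives $t_{C,C'}C=C'$. So there is an object $\mathbf 1\in\calH(\calO_E)$ with $\mathbf 1\otimes C=C$. Twistings are $\OK$-linear, so they commute with Serre's construction. A locally constant sheaf $\Lambda$ of finitely generated projective modules therefore defines an object $C\mapsto\Lambda\otimes C$. If $\Theta=\emptyset$, this functor is an equivalence by Proposition \ref{definite}. This proves (4).

In (2), the claim about the index holds because twistings preserve it. The claim about $h\otimes\lambda_0$ can be checked over an algebraically closed field. Let $(C,\lambda_0)$ and $(C',\lambda_0')$ be given. If $\Theta$ is a CM type, they differ by a positive-definite hermitian module of rank one, and the claim follows from \cite[Theorem A]{AK}.

Otherwise, choose $p$ so that the field is a $\ZZ_{(p)}$-algebra. Multiplying $\lambda_0$ and $\lambda_0'$ by totally positive elements of $F$ is harmless. So we may assume that both frames, with their quasi-polarizations, come from $R$ as in \S2. By Lemma \ref{factor}, $M$ is up to isogeny a direct factor of an object $M_1$ such that $M_1\otimes C$ and $M_1\otimes C'$ form a standard triple. Since the $\theta_\ell$ of a standard triple are isometries, its two quasi-polarizations come from the same form on $M_1$. Restricting that form gives $h_1$ on $M$ such that $h_1\otimes\lambda_0$ and $h_1\otimes\lambda_0'$ are both quasi-polarizations.

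Write $h=h_1u$, with $u\in\End(M)_\QQ$. By the ampleness criterion \cite[\S21]{Mumford}, $h\otimes\lambda_0$ is a quasi-polarization exactly when $u=h_1^{-1}u^\vee h_1$ and the minimal polynomial of $u$ has positive real roots. The criterion for $h\otimes\lambda_0'$ is the same.
\end{proof}

\section{Application to Moduli Spaces}

In this section we deduce Theorem B, restate it in concrete terms, and examine its hypotheses.

\subsection{The isomorphism of stacks}
We define $\frakb$-integral and $\frakb$-modular forms on objects of $\calH$ as in \S\ref{ssdef}. The $2$-group $\Herm_1(\OK)$ acts by Serre's construction on both $\Herm^n_s(\frakb)$ and $\calM^{1,\fraka}_\Phi$. As in \cite[\S\S2, 3.4]{AK}, we write $\Herm^n_s(\frakb)\otimes\calM^{1,\fraka}_\Phi$ for the \'etale stack over $\calO_{E_\Phi}$ associated with
\[ S\mapsto\Herm^n_s(\frakb)(S)\otimes_{\Herm_1(\OK)}\calM^{1,\fraka}_\Phi(S). \]
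By \eqref{same} we have $(\frakc\otimes M)\otimes C=M\otimes(\frakc\otimes C)$. So the rule
\[ (M,h),\ (C,\lambda_0)\ \longmapsto\ (M\otimes C,\,h\otimes\lambda_0) \]
defines a morphism $\Sigma$ on this tensor product.

\begin{thm}\label{thmB}
The stack $\Herm^n_s(\frakb)$ is Deligne--Mumford and locally of finite type over $\calO_E$. Let $\Phi\supset\Theta$ be a CM type, put $r=r(\Phi,n,s)$, and choose $\fraka$ with $\calM^{1,\fraka}_\Phi\ne\emptyset$. Then:
\begin{enumerate}
\item[(a)] For $(C,\lambda_0)\in\calM^{1,\fraka}_\Phi(S)$, tensoring with $(C,\lambda_0)$ is an equivalence $\Herm^n_s(\fraka^{-1})(S)\to\calM_r(S)$. Under it, $\fraka^{-1}$-modular forms correspond to principal polarizations.
\item[(b)] $\Sigma:\Herm^n_s(\fraka^{-1})\otimes\calM^{1,\fraka}_\Phi\to\calM_r$ is an isomorphism of $\calO_{E_\Phi}$-stacks.
\end{enumerate}
\end{thm}
\begin{proof}
Put $A=M\otimes C$. Since $\lambda_0$ identifies $C$ with $\fraka\OK\otimes C^\vee$, it identifies $(\frakb\OK\otimes M^\vee)\otimes C$ with $\fraka\frakb\OK\otimes A^\vee$. So $h\mapsto h\otimes\lambda_0$ is a bijection from $\frakb$-integral forms to $\fraka\frakb$-integral quasi-homomorphisms $A\to A^\vee$, and it matches the modular ones. Taking $\frakb=\fraka^{-1}$ and using Theorem \ref{thmA} gives (a).

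For general $\frakb$, choose a polarized CM abelian scheme over $\OL$. The same argument identifies the base change of $\Herm^n_s(\frakb)$ to $\OL$ with a moduli stack of quasi-polarized abelian schemes, which is Deligne--Mumford and locally of finite type. An fppf stack with a representable fppf cover by a scheme is algebraic, by Artin's theorem \cite[Tag 06DC]{Stacks}. Being locally of finite type and having unramified diagonal both descend along $\calO_E\to\OL$. This proves the first claim.

Part (b) is \'etale local on $\Spec\calO_{E_\Phi}$. By Lemma \ref{modular} we may work over a scheme $U$ carrying an object $(C,\lambda_0)$ of $\calM^{1,\fraka}_\Phi$. By Proposition \ref{definite}, any other object is \'etale locally $(\frakc\otimes C,\alpha\otimes\lambda_0)$. Here $\alpha$ is unimodular, and it is positive-definite by \cite[Theorem A]{AK}. Isomorphisms between such objects are isometries of the $(\frakc,\alpha)$. Thus over $U$, the stack $\calM^{1,\fraka}_\Phi$ is equivariantly isomorphic to the constant stack $\Herm_1(\OK)$. The tensor product becomes $\Herm^n_s(\fraka^{-1})_U$, and $\Sigma$ becomes the equivalence in (a).
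\end{proof}

By \S\ref{sshodge}, the complex points of $\Herm^n_s(\frakb)$ form the orbifold $\coprod_\Lambda\mathrm U(\Lambda)\backslash\mathcal D_\Lambda$. Here $\Lambda$ runs over the $\frakb$-integral hermitian lattices of signature $(n-s_\phi,s_\phi)$ at $\phi\in\Theta$ and positive-definite elsewhere. The symmetric domain $\mathcal D_\Lambda$ has dimension $\sum_\phi s_\phi(n-s_\phi)$.

For a hermitian matrix $T$ of size $k$, let $\mathcal Z(T)\to\Herm^n_s(\frakb)$ classify tuples $x_1,\dots,x_k\in\Hom(\mathbf 1,M)$ with $x_i^\vee hx_j=T_{ij}$.

\begin{cor}\label{plain}
\begin{enumerate}
\item[(a)] Let $(C,\lambda_0)$ and $(C',\lambda_0')$ be quasi-polarized CM abelian schemes over an $\calO_E$-scheme $S$, of types $\Phi,\Phi'\supset\Theta$. There is an equivalence $\calA_\Phi(S)\simeq\calA_{\Phi'}(S)$ taking $C$ to $C'$, signature $r(\Phi,n,s)$ to signature $r(\Phi',n,s)$, and quasi-polarizations to quasi-polarizations.
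\item[(b)] There is an isomorphism
\[ \Herm^n_s(\fraka^{-1})\times_{\calO_E}\calM^{1,\fraka}_\Phi\simeq\calM_r\times_{\calO_{E_\Phi}}\calM^{1,\fraka}_\Phi. \]
It identifies the pullback of $\mathcal Z(T)$ with the Kudla--Rapoport cycle, which classifies tuples $x_i\in\Hom(C,A)$ with $\lambda_0^{-1}x_i^\vee\lambda x_j=T_{ij}$.
\end{enumerate}
\end{cor}
\begin{proof}
Both parts follow from Theorems \ref{thmA} and \ref{thmB}(a), since $\mathbf 1\otimes C=C$.
\end{proof}

For $\Theta=\{\phi_0\}$ and $s=1$ we may take $E=\phi_0(K)$. This gives the descent to $\OK$ mentioned in the introduction.

\subsection{Three examples}\label{ssex}
The first example shows that the existence hypothesis of \cite{AK} excludes non-empty moduli spaces. Suppose $K/F$ is unramified at all finite primes. Then $\calM^1_\Phi=\emptyset$ for half of the CM types \cite[\S3.3]{AK}. The space $K^2$ with its standard form is a hyperbolic plane at every finite prime, so it contains an $\fraka^{-1}$-modular lattice for every $\fraka$. By Theorem \ref{thmB}, $\calM^n_\Phi\neq\emptyset$ for all even $n$ and all $\Phi$.

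The second shows that the ideal condition is needed. Let $F$ be real quadratic, let $p$ ramify in $F$, and suppose the prime above $p$ splits as $w\bar w$ in $K$. Take $\Theta=\emptyset$ and $n=2$, work over $\FF$, and impose only \eqref{det}. If both members of $\Phi$ induce $w$, then $\Fil=\DD_{\bar w}$, and no object has a non-trivial deformation.

Now let $\Phi'$ have one member inducing each prime, and consider $C'^2$ with a prime-to-$p$ polarization. Here $\DD_w=(\FF[\pi]/\pi^2)^2$, with basis $e_1,e_2$, and $\Fil_w=\pi\DD_w$. For any matrix $(a_{ij})$ of trace zero, the vectors $\pi e_i+\varepsilon\sum_ja_{ij}e_j$ span a lift over $\FF[\varepsilon]/\varepsilon^2$ that satisfies \eqref{det}. With its annihilator in $\DD_{\bar w}$, it defines a polarized deformation. So without the ideal condition, no single stack can serve for both $\Phi$ and $\Phi'$.

The third shows that $\OK$ cannot be replaced by an arbitrary order, even in definite signature. Let $K$ be imaginary quadratic, $p$ inert, and $\calO=\ZZ+p\OK$. Let $C$ be a CM elliptic curve over an uncountable algebraically closed field of characteristic $p$. It is supersingular. Consider the quotients $q:C^2\to A_t$ by the subgroups isomorphic to $\alpha_p$, for $t\in\mathbb P^1$, and write $p=q'q$. The map $q'$ factors through Verschiebung, so it is zero on Lie algebras.

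Letting $pa\in p\OK$ act by $qaq'$ gives an action of $\calO$ on $A_t$, under which $\calO$ acts on $\Lie A_t$ through the structure map. A multiple of the product polarization descends to an $\calO$-linear polarization. The $A_t$ form the non-constant family of \cite{MBfam}, and fall into uncountably many isomorphism classes. But there are only countably many Serre constructions from elliptic curves with $\calO$-action.

\section*{Final Remarks}

Theorem A is an equivalence of additive categories with duality. It therefore carries along any structure expressed by $\OK$-linear homomorphisms, such as chains of isogenies, or the action of an order containing $\OK$ in its centre. Theorem B has a corresponding version for each such structure.

Outside characteristic zero and the definite case, we have described $\calH$ only by descent. It would be useful to have a direct description of its crystalline realization. When $\Theta$ has one element, we expect the functors $t_{C,C'}$ to be compatible with the equivalences for $p$-divisible groups in \cite{KRZ,LMZ}, but we have not proved this.

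{\small
\begin{thebibliography}{99}
\bibitem{AK} Z. Amir-Khosravi, \emph{Serre's tensor construction and moduli of abelian schemes}, Manuscripta Math. 156 (2018); arXiv:1507.07607.
\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem{Commelin} J. Commelin, \emph{On compatibility of the $\ell$-adic realisations of an abelian motive}, arXiv:1706.09444.
\bibitem{DY} P. Daniels and A. Youcis, \emph{Canonical integral models of Shimura varieties of abelian type}, arXiv:2402.05727.
\bibitem{HodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{Deligne} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.
\bibitem{Donkin} S. Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. 101 (1990).
\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
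\bibitem{vG} B. van Geemen, \emph{Half twists of Hodge structures of CM-type}, J. Math. Soc. Japan 53 (2001); arXiv:math/0008076.
\bibitem{Groth} A. Grothendieck, \emph{Un th\'eor\`eme sur les homomorphismes de sch\'emas ab\'eliens}, Invent. Math. 2 (1966).
\bibitem{Howard} B. Howard, \emph{Complex multiplication cycles and Kudla--Rapoport divisors}, Ann. of Math. 176 (2012).
\bibitem{KPZ} M. Kisin, G. Pappas and R. Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.
\bibitem{KRZ} S. Kudla, M. Rapoport and Th. Zink, \emph{On the $p$-adic uniformization of unitary Shimura curves}, arXiv:2007.05211.
\bibitem{LMZ} Y. Luo, A. Mihatsch and Z. Zhang, \emph{Unitary Shimura varieties at ramified primes and arithmetic transfer}, arXiv:2504.17484.
\bibitem{MM} T. Matsusaka and D. Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).
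\bibitem{MoonenST} B. Moonen, \emph{Serre--Tate theory for moduli spaces of PEL type}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem{Moonen} B. Moonen, \emph{The Deligne--Mostow list and special families of surfaces}, arXiv:1607.04296.
\bibitem{MBfam} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\mathbb P^1$}, Ast\'erisque 86 (1981).
\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque 129 (1985).
\bibitem{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{MWY} D. Muthiah, A. Weekes and O. Yacobi, \emph{On a conjecture of Pappas and Rapoport about the standard local model for $GL_d$}, J. Reine Angew. Math. 772 (2021); arXiv:1912.06822.
\bibitem{PR} G. Pappas and M. Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. 12 (2003).
\bibitem{Qiu} C. Qiu, \emph{Modularity of arithmetic special divisors for unitary Shimura varieties}, with an appendix by Y. Xu, arXiv:2204.13457.
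\bibitem{RSZ} M. Rapoport, B. Smithling and W. Zhang, \emph{On Shimura varieties for unitary groups}, Pure Appl. Math. Q. 17 (2021); arXiv:1906.12346.
\bibitem{Shimura} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\end{thebibliography}}
\end{document}
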